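\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}
\counterwithout{subsection}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dep}{dp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
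\numberwithin{equation}{subsection}

\title{Yano's problem for large Newton polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generic $b$-exponents and the generic Bernstein--Sato polynomial of the singularities with Newton polyhedron $k\Delta$, for every convenient polyhedron $\Delta$ in any number of variables and all large $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:(\C^n,0)\to(\C,0)$, $n\ge2$, be holomorphic with an isolated critical point. Its \emph{Bernstein--Sato polynomial} $b_f(s)$ is the monic generator of the ideal of polynomials $b(s)$ such that $b(s)f^s\in D[s]f^{s+1}$. Malgrange \cite{Mal} identified $\tilde b_f(s)=b_f(s)/(s+1)$ with the minimal polynomial of $-\partial_tt$ on the fiber of the saturated Brieskorn lattice, a vector space whose dimension is the Milnor number $\mu$. The $\mu$ eigenvalues of $\partial_tt$ on this space are the \emph{$b$-exponents} of $f$.

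The monodromy gives the $b$-exponents modulo integers, but their integer parts jump in $\mu$-constant families. \emph{Yano's problem} is to compute them for the general member of such a family from discrete data. Yano \cite{Yano} proposed a formula for irreducible plane curves. Branches with one Puiseux pair were treated by Cassou-Noguès \cite{CN87}, those with two pairs and simple monodromy eigenvalues in \cite{ACLM17}, and arbitrary branches are the subject of Blanco's paper \cite{Bla}, which motivated this work.

For Newton non-degenerate functions, the Milnor number, the eigenvalues of the monodromy and the spectrum have long been computed from the polyhedron \cite{Kou,Var76,VK,Sai88}. Much less is known about the generic $b$-exponents. Briançon, Granger, Maisonobe and Miniconi \cite{BGMM} gave an algorithm for $b_f(s)$ and found its generic value for semi-quasi-homogeneous curves. Cassou-Noguès \cite{CN88} treated Newton polygons with distinct non-integral spectral numbers, and \cite{ACLM18} shows that the direct analogue of Yano's formula fails when eigenvalues repeat. In any dimension, M.~Saito \cite{Sai22} described the shifts of the roots for deformations of Brieskorn--Pham polynomials, under hypotheses that include distinct spectral numbers. For a simple eigenvalue, one has to show that a single period is non-zero. In general, one has to find the rank of a matrix of periods.

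We find these ranks, in any dimension, for all large multiples $k\Delta$ of an arbitrary convenient Newton polyhedron. Here the multiplicities of the eigenvalues grow like $k^{n-1}$, and Jordan blocks of size up to $n$ occur. Each face of $\Delta$ defines a subspace of the vanishing cohomology, and a monomial form contributes only to the subspaces of the faces visible from its exponent. This bounds the rank from above, as in the theorems of Hall and Rado \cite{Rado}. Our main result, Theorem~\ref{thm:main}, says that the best such bound is attained. It gives all the $b$-exponents and all the roots of $b_f(s)$, with their multiplicities.

The answer is simplest for a polyhedron with one compact facet. Let $f$ be general of order $d$ for fixed integer weights $w_1,\dots,w_n$, where $d$ is a large common multiple of the weights. Then the multiplicity of the $b$-exponent $\nu/d$ is
\begin{equation*}
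\min(\mu_{\nu/d},A_\nu)-\min(\mu_{\nu/d},A_{\nu-d}),\qquad
A_\nu=\#\Big\{g\in\Z^n_{>0}:\sum w_ig_i\le\nu\Big\}, \tag{$*$}
\end{equation*}
where $\mu_\alpha$ is the multiplicity of the monodromy eigenvalue $e^{-2\pi i\alpha}$.

We do not solve Yano's problem for all singularities. The formula can fail for small $k$ (Remark~\ref{rem:small}), and we do not estimate the threshold.

The proof starts from a standard fact, see \cite{Fla}: where a family of linear maps has constant rank, its derivatives send the kernel into the image. For curves, first derivatives of periods reach essentially all of the cohomology attached to a face. In higher dimension they reach only a fraction of it. The main step is to construct deformations whose non-linear terms fill the rest while wasting almost no differential forms. We also borrow two ideas from the theory of hypergeometric systems: the $\Gamma$-series of a triangulation \cite{GZK}, and the proof of irreducibility by Fourier transform \cite{GKZ}.

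The paper has two parts. The first holds for every $k$. Sections~\ref{sec:lattice} and~\ref{sec:monomial} recall the saturated lattice and the sections defined by monomials, Section~\ref{sec:faces} proves the upper bound, and Section~\ref{sec:products} contains a lemma on generic products. The second part begins with the statement of the theorem in Section~\ref{sec:statement}. Sections~\ref{sec:quotients} and~\ref{sec:independence} give an approximate monomial basis for the cohomology of a face. Section~\ref{sec:deformations} constructs the deformations, which are applied in Sections~\ref{sec:large} and~\ref{sec:generic}.

\section{General results}

\subsection{Saturated Brieskorn lattice}\label{sec:lattice}

We refer to \cite{Mal,Var80,Her} for this section. For rational $\alpha>0$, let $E_\alpha$ be the space of elementary sections of the cohomology bundle of $f$ on which $N:=\partial_tt-\alpha$ is nilpotent. It has dimension $\mu_\alpha$, and $N^n=0$. The maps $t,\partial_t^{-1}:E_\alpha\to E_{\alpha+1}$ are bijective and commute with $N$.

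The expansion of periods defines projections $\pi_\alpha:H''\to E_\alpha$ on the Brieskorn lattice $H''=\Omega^n/\dd f\wedge\dd\Omega^{n-2}$. They are surjective for large $\alpha$. The saturation $\widetilde H''=\sum_j(\partial_tt)^jH''$ has homogeneous components
\[
S_\alpha:=\sum_{j\ge0}N^j\pi_\alpha(H'')\subseteq E_\alpha .
\]
With $S_\alpha=0$ for $\alpha\le0$, we have
\begin{equation}\label{eq:fiber}
\widetilde H''/t\widetilde H''=\bigoplus_{\alpha>0}S_\alpha/tS_{\alpha-1},
\end{equation}
and $\partial_tt$ acts on the summand of index $\alpha$ as $\alpha+N$. Thus the multiplicity of $\alpha$ as a $b$-exponent is $\dim S_\alpha-\dim S_{\alpha-1}$.

\subsection{Monomial sections}\label{sec:monomial}

Let $\Delta\subsetneq\R^n_{\ge0}$ be a Newton polyhedron that is \emph{convenient}, that is, meets every coordinate axis, and let $k\ge2$. A \emph{facet} will always be a compact face of $\Delta$ of dimension $n-1$. For a facet $\tau$, let $\ell_\tau$ be the linear form equal to $1$ on $k\tau$, and put $\varphi=\min_\tau\ell_\tau$.

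A compact face is \emph{inner} if it lies in no coordinate hyperplane. An inner face is the intersection of the facets containing it. Each $y\in\R^n_{>0}$ lies in the open cone over a unique inner face $\rho(y)$, and $\tau\supseteq\rho(y)$ if and only if $\ell_\tau(y)=\varphi(y)$. We write $\vol(\rho)$ for the lattice volume of a face, normalized to be $1$ on unimodular simplices.

Fix any $r_0\ge3$ and consider
\[
f=\sum_{u\in\cA}c_ux^u,\qquad \cA=\{u\in\Z^n_{\ge0}:1\le\varphi(u)\le r_0\}.
\]
By finite determinacy the truncation is harmless. Let $\cB\subset\C^{\cA}$ be the Zariski open set where $f$ is non-degenerate with polyhedron $k\Delta$. This family is $\mu$-constant \cite{Kou}. The spaces $E_\alpha$ form flat bundles on $\cB$, the operator $N$ is flat, and the projections of forms depend holomorphically on $c$ \cite{Var80,Her}. We write $\nabla_u$ for the covariant derivative along $c_u$. \emph{General} will mean outside a proper closed analytic subset of $\cB$.

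Fix $\alpha$. For $y\in\Z^n_{>0}$ and an integer $p>-\alpha$, set
\[
\langle y,p\rangle:=\partial_t^{\,p}\,\pi_{\alpha+p}\Big[x^y\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_n}{x_n}\Big]\in E_\alpha .
\]
The Newton filtration induces the filtration by order of periods \cite{VK,Sai88}. We only need the consequence
\begin{equation}\label{eq:vanish}
\langle y,p\rangle=0\quad\text{if }\varphi(y)>\alpha+p .
\end{equation}
Hence $N^iS_\alpha$ is spanned by the $N^j\langle g,0\rangle$ with $j\ge i$ and $\varphi(g)\le\alpha$.

The rule $\partial_t[\dd f\wedge\eta]=[\dd\eta]$, the rule $t[\omega]=[f\omega]$, and differentiation of periods give, for every linear form $\xi$ and every facet $\tau$,
\begin{align}
\xi(y)\langle y,p\rangle&=\sum_u\xi(u)c_u\langle y+u,p+1\rangle,\label{eq:stokes}\\
(N+\alpha+p-\ell_\tau(y))\langle y,p\rangle&=\sum_u(1-\ell_\tau(u))c_u\langle y+u,p+1\rangle,\label{eq:euler}\\
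\nabla_u\langle y,p\rangle&=-\langle y+u,p+1\rangle.\label{eq:nabla}
\end{align}

\begin{remark}\label{rem:alg}
Call $c$ \emph{very general} if its coordinates are algebraically independent over $\Q$. The formal Brieskorn lattice, with its operators $t$ and $\partial_t^{-1}$, is defined over $\Q(c)$. So are the projections $\pi_\alpha$, because the eigenvalues of $\partial_tt$ are rational. At a very general point, the linear relations among the vectors $N^j\langle y,p\rangle$ are therefore spanned by relations with coefficients in $\Q[c]$. These hold at every very general point, hence on all of $\cB$ by continuity. In particular, every family of such vectors attains its maximal rank at the very general points.
\end{remark}

\subsection{Face subspaces}\label{sec:faces}

If $\varphi(y)\equiv\alpha\bmod\Z$, put $v(y):=\langle y,\varphi(y)-\alpha\rangle$. For an inner face $\rho$, let $H_\rho\subseteq E_\alpha$ be the span of the $v(y)$ with $\rho(y)\supseteq\rho$, and let $H_{>\rho}=\sum_{\rho'\supsetneq\rho}H_{\rho'}$.

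\begin{definition}
An inner face $\rho$ is \emph{visible} from $(y,p)$ if $\ell_\tau(y)\le\alpha+p$ for all facets $\tau\supseteq\rho$. It is visible from $g\in\Z^n_{>0}$ if it is visible from $(g,0)$. We denote by $H(g)$ the sum of the $H_\rho$ over the faces visible from $g$. A \emph{face subspace} of $E_\alpha$ is a sum, possibly empty, of spaces $N^jH_\rho$.
\end{definition}

Part (3) of the next lemma is proved by raising weights, as in \cite{BGMM}.

\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item If $\rho(y)\supseteq\rho$ and $\varphi(y)=\alpha+p$, then $\langle y+u,p+1\rangle\in H_\rho$ for all $u\in\cA$. It lies in $H_{>\rho}$ if $u\notin k\rho$.
\item We have $NH_\rho\subseteq H_{>\rho}$. Face subspaces are flat subbundles stable under $N$.
\item The vector $\langle y,p\rangle$ lies in the sum of the $H_\rho$ with $\rho$ visible from $(y,p)$. In particular, $E_\alpha=\sum_\rho H_\rho$.
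\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi(y+u)\ge\varphi(y)+1$. If the inequality is strict, the vector in (1) vanishes. Otherwise it equals $v(y+u)$, and $\rho(y+u)$ contains $\rho$ and $u/k$. This proves (1). Part (2) follows from (1), from \eqref{eq:euler} with $\tau\supseteq\rho(y)$, and from \eqref{eq:nabla}.

For (3), suppose that $\ell_\tau(y)-p<\alpha$ for some $\tau$. Then the operator on the left of \eqref{eq:euler} has an inverse in $\C[N]$. In each term on the right, $\ell_\tau(y)-p$ has increased by at least a fixed amount, and no $\ell_{\tau'}(y)-p$ has decreased. After finitely many steps, and using \eqref{eq:vanish}, we have written $\langle y,p\rangle$ as a $\C[N]$-combination of vectors $\langle y',p'\rangle$ with $\varphi(y')=\alpha+p'$. Every facet $\tau\supseteq\rho(y')$ then satisfies $\ell_\tau(y)-p\le\ell_\tau(y')-p'=\alpha$.
\end{proof}

For a face subspace $U$ and $i\ge0$, define
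\[
m_i(U):=\dim U+\#\{(g,j):g\in\Z^n_{>0},\ j\ge i,\ N^jH(g)\not\subseteq U\}.
\]

\begin{proposition}\label{prop:upper}
At every point of $\cB$ we have $\dim N^iS_\alpha\le m_i(U)$. If equality holds, then $U\subseteq N^iS_\alpha$.
\end{proposition}

\begin{proof}
Since $\langle g,0\rangle\in H(g)$, we even have $\dim(U+N^iS_\alpha)\le m_i(U)$.
\end{proof}

\begin{remark}
By flatness, the numbers $m_i(U)$ do not depend on $c$. They can be computed from the principal part of any one non-degenerate function, for instance one supported on the vertices. Indeed, by \cite{Kou,Sai88}, the relations among the $v(y)$ are spanned by
\[
y_l\,v(y)=\sum_{\varphi(y+u)=\varphi(y)+1}u_lc_u\,v(y+u),\qquad 1\le l\le n,
\]
where $y_l=0$ is allowed, and $N$ is given by \eqref{eq:euler}. This presentation is not used in the proofs.
\end{remark}

\subsection{Generic products}\label{sec:products}

If a holomorphic family $\Phi$ of linear maps has locally constant rank, then
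\begin{equation}\label{eq:tangent}
(\partial\Phi)(\ker\Phi)\subseteq\operatorname{im}\Phi
\end{equation}
for every derivative $\partial$. This follows by differentiating $\Phi(\kappa)=0$ along a section $\kappa$ of the kernel. For a set $Z$ of exponents, we write $\C[Z]$ for the span of the monomials $x^y$, $y\in Z$.

\begin{lemma}\label{lem:products}
Let $Y_1,\dots,Y_m$ be finite-dimensional spaces of Laurent polynomials, and let $Z$ be finite. Let $h_l$ be a general Laurent polynomial with a prescribed support, which contains $y-g$ for all $y\in Z$ and all exponents $g$ occurring in $Y_l$. Then the map $\bigoplus Y_l\to\C[Z]$ sending $(R_l)$ to the projection of $\sum R_lh_l$ is injective or surjective.
\end{lemma}

\begin{proof}
Otherwise, take $(R_l)$ in the kernel with some $R_l\neq0$, and a linear form $\gamma\ne0$ on $\C[Z]$ vanishing on the image. By \eqref{eq:tangent}, $\gamma(R_lx^u)=0$ for all $u$ in the support of $h_l$. In the lexicographic order, let $y$ be the largest exponent with $\gamma(x^y)\ne0$, and $g$ the smallest exponent of $R_l$. Then $u=y-g$ gives a contradiction.
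\end{proof}

\section{The case of large polyhedra}

\subsection{The formula}\label{sec:statement}

\begin{theorem}\label{thm:main}
Let $\Delta\subset\R^n$ be a convenient Newton polyhedron. There are constants $k_0$ and $C$ such that, for every $k\ge k_0$, a general function with Newton polyhedron $k\Delta$ satisfies
\[
\dim N^iS_\alpha=\min_U\Big(\dim U+\#\{(g,j):g\in\Z^n_{>0},\ j\ge i,\ N^jH(g)\not\subseteq U\}\Big)
\]
for all $\alpha>0$ and $i\ge0$. Here $U$ runs over the face subspaces of $E_\alpha$. Moreover, $S_\alpha=E_\alpha$ for all $\alpha\ge Ck^{-1/n}$.
\end{theorem}

The number of face subspaces is bounded independently of $k$ and $\alpha$.

\begin{remark}\label{rem:small}
Some lower bound on $k$ is necessary. For an ordinary triple point in $8$ variables and $\alpha=10/3$, the formula would give $\dim S_\alpha=\min(85,45)$. But the eight forms $(\partial f/\partial x_l)\,\dd x$ vanish in $H''$, so $\dim S_\alpha\le37$.
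\end{remark}

Since $tS_{\alpha}\subseteq S_{\alpha+1}$, it suffices to prove the theorem for $0<\alpha\le2$, and we assume this from now on. We also assume that $k$ is large. All constants, including those implicit in $O(\cdot)$ and $o(\cdot)$ as $k\to\infty$, are independent of $\alpha$.

\subsection{Face quotients}\label{sec:quotients}

Let $\rho$ be an inner face of dimension $e$, let $j\ge0$, and let $U$ be a face subspace with $N^jH_{>\rho}\subseteq U$ and $N^jH_\rho\not\subseteq U$. We call the non-zero flat bundle
\[
Q=(N^jH_\rho+U)/U
\]
a \emph{face quotient}. Let $\deg$ be the linear form on the span $\R\rho$ that equals $1$ on $k\rho$. Put
\[
\Lambda=\{y\in\Z^n\cap\R\rho:\deg y\equiv\alpha\bmod\Z\},
\]
and let $\Lambda^\circ$ be its intersection with the open cone over $\rho$. The map $\bar v:\C[\Lambda^\circ]\to Q$, $x^y\mapsto N^jv(y)$, is surjective. By \eqref{eq:stokes} and Lemma~\ref{lem:faces}(1), it vanishes on
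\[
D_\xi x^y:=\xi(y)x^y-\sum_{u\in k\rho}\xi(u)c_ux^{y+u},\qquad y\in\Lambda^\circ .
\]

Until the end of Section~\ref{sec:deformations} we assume $e\ge1$. A \emph{boundary form} is a linear form $\xi$ that is non-negative on the cone over $\rho$ and cuts out a codimension one face of this cone. For such $\xi$, the relation $D_\xi x^y$ replaces $x^y$ by monomials on which $\xi$ is larger and no boundary form is smaller. We call this \emph{pushing inwards}.

Fix a regular triangulation of $\rho$ using only its vertices. Let $\psi$ be a rational convex function on the cone over $\rho$ whose domains of linearity are the cones over the maximal simplices $\sigma$. Thus $\psi=\max\psi_\sigma$ with $\psi_\sigma$ linear. For $\sigma=[v_0,\dots,v_e]$, let $t_0,\dots,t_e$ be the coordinates on $\R\rho$ in the basis $kv_0,\dots,kv_e$.

Choose an integer $B\ge4e$, and put $J=B^e$ and $\delta=(B^{-e},\dots,B^{-2},B^{-1})$. For $0\le p<J$, define the \emph{cube}
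\[
K_{\sigma,p}=\big\{y\in\Lambda:\deg y=\alpha+\max(p,1),\ (t_1,\dots,t_e)(y)\in p\delta+(1/B,2/B)^e\big\}.
\]
On it we have $t_0>1/4$, so it lies in the open cone over $\sigma$. The $J$ sets $p\delta+(1/B,2/B)^e$ are disjoint modulo $\Z^e$, as one sees by comparing coordinates from the last to the first. By volume, they tile $\R^e/\Z^e$.

Let $\cY_{\sigma,p}\subseteq K_{\sigma,p}$ consist of the points where none of $t_0,\dots,t_e$ is an integer and $(t_1,\dots,t_e)$ is at distance more than $k^{-1/(2n)}$ from the boundary of its tile. Put $\cY=\bigcup\cY_{\sigma,p}$. Both $K_{\sigma,p}$ and $\cY_{\sigma,p}$ have $\vol(\sigma)k^e/J+o(k^e)$ elements.

Call a subset of $\Lambda^\circ$ of bounded degree \emph{thin} if it lies within distance $O(k^{1-1/(2n)})$ of a bounded number of affine spaces of dimension $e-1$. For example, $K_{\sigma,p}\setminus\cY$ is thin.

\begin{lemma}\label{lem:span}
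There is a constant $p_0$, independent of $B$, with the following property. Let $\cD$ be the set of $y\in\Lambda$ such that $\deg y\le p_0$ and $\xi(y)\ge3\max_{k\rho}\xi$ for every boundary form $\xi$. There is a thin set $\cX\subseteq\cD$ such that, for very general $c$,
\[
Q=\bar v(\C[\cD])=\bar v(\C[\cY\cup\cX]).
\]
\end{lemma}

\begin{proof}
Fix any large degree $d$. We show that the monomials of $\Lambda^\circ$ of degree at most $d$ are spanned by the proposed monomials and the $D_\xi x^y$ with $\deg y\le d-1$. This is the non-vanishing of a minor defined over $\Q$, so it can be checked after a degeneration.

Set $c_{kv}=\varepsilon^{\psi(kv)}$ at the vertices and $c_u=0$ elsewhere. Use the basis $\varepsilon^{\psi(y)}x^y$ and let $\varepsilon\to0$. Call the smallest simplex whose cone contains $y$ the \emph{carrier} of $y$. The limit relations are
\[
\xi(y)x^y\equiv\sum_v\xi(kv)x^{y+kv},
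\]
where $v$ runs over the vertices that span a simplex together with the carrier of $y$.

If $\deg y>e+1$, some vertex $v$ of the carrier has coefficient greater than $1$ in $y$. Apply the relation at $y-kv$, with $\xi$ equal to $1$ at $kv$ and to $0$ at the other vertices of the carrier. It expresses $x^y$ through $x^{y-kv}$ and monomials of the same degree with larger carriers. By induction, we may assume $\deg y\le e+1$.

Pushing inwards now adds a vertex $kv$ at each step. A bounded number of steps therefore takes $y$ into $\cD$, for a suitable $p_0$. This proves the first equality.

If the carrier of $y$ is a maximal simplex $\sigma$, the relations read $x^{y+kv_l}\equiv t_l(y)x^y$. So two points of the open cone over $\sigma$ that are congruent modulo $\sum\Z kv_l$ give proportional monomials. By the tiling property, all $y$ of degree at most $e+1$, apart from a thin set, are congruent in this way to points of $\cY$. Pushing the thin set inwards gives $\cX$.
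\end{proof}

From now on, $B$ is fixed so large that $q:=J-1\ge p_0$.

\subsection{Independence of monomials}\label{sec:independence}

The next lemma shows that $\cY$ is nearly a basis of $Q$, whatever $j$ and $U$ are.

\begin{lemma}\label{lem:indep}
Let $P\in\C[c]\otimes\C[\cY]$. If $\nabla_u^m\bar v(P)=0$ identically for some lattice point $u\in k\rho$ and some $m\ge0$, then $P=0$. In particular, $\bar v$ is injective on $\C[\cY]$ for very general $c$.
\end{lemma}

\begin{proof}
In this proof $u$ runs over the lattice points of $k\rho$. On $\mathcal E=\C[c]\otimes\C[\Lambda]$ consider the operators $X_u=x^u-\partial/\partial c_u$. They commute with each other and with the $D_\xi$. They are invertible, since $\partial/\partial c_u$ is locally nilpotent. By \eqref{eq:nabla}, $\nabla_u\bar v=-\bar vX_u$.

Put $X=\prod X_u$. For every $F\in\mathcal E$, the element $X^mF$ is supported on $\Lambda^\circ$ for large $m$. Let $\mathcal J$ be the set of $F$ such that $\bar v(X^mF)=0$ identically for large $m$. It is stable under $X_u^{\pm1}$ and multiplication by $c_u$. It contains $P$ and $\mathcal R:=\sum_\xi D_\xi\mathcal E$.

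\emph{We claim that $\mathcal J=\mathcal R$.} In the variables $\zeta_u=c_ux^u$ we have $X_u=x^u(1-\partial/\partial\zeta_u)$. The part of $D_\xi$ of top degree in $\zeta$ is multiplication by $-\sum\xi(u)\zeta_u$. Suppose that $F\in\mathcal J\setminus\mathcal R$ has minimal degree in $\zeta$. Then its top part does not vanish on the linear space $\sum\zeta_uu=0$.

This space is spanned by integer vectors $\nu$. For each of them, $\prod X_u^{\nu_u}-1$ equals $-\sum\nu_u\partial/\partial\zeta_u$ plus derivatives of higher order. Applying such operators to $F$, we obtain a non-zero element of $\mathcal J$ that does not involve the $c_u$. On elements of this kind, $\sum\xi(u)c_uX_u$ acts modulo $\mathcal R$ by $x^y\mapsto\xi(y)x^y$. So we can separate the monomials, and $\bar v(x^y)=0$ identically for some $y\in\Lambda^\circ$.

Differentiating, we find that $\bar v$ vanishes on the translate by $y$ of the semigroup generated by $k\rho\cap\Z^n$. For large $k$, this semigroup generates the lattice of differences of $\Lambda$. Hence the translate contains all points of $\Lambda$ on which every boundary form is large enough. Pushing inwards gives $\bar v=0$, contrary to $Q\ne0$. This proves the claim.

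\emph{We claim next that a non-zero $P\in\C[c]\otimes\C[\cY]$ does not lie in $\mathcal R$.} Specialize to Puiseux series in $\varepsilon$ by setting $c_u=a_u\varepsilon^{\psi(u)}$ at the vertices of $k\rho$ and $c_u=a_u\varepsilon^{\psi(u)+1}$ at its other lattice points. Choose $a_u>0$, and constant values for the remaining coefficients, so that $P$ stays non-zero.

For $y'\in\cY_{\sigma,p}$, define a linear form on $\C[\Lambda]$ by
\[
\gamma^0(x^y)=\prod_{l=0}^e\Gamma(t_l(y))\,c_{kv_l}^{-t_l(y)}\quad\text{if }y\in y'+\textstyle\sum\Z kv_l,
\]
and $\gamma^0(x^y)=0$ otherwise. This makes sense because no $t_l(y')$ is an integer. Put
\[
\gamma_{y'}(F)=\gamma^0\Big(F\exp\Big(-\sum_{u\ne kv_0,\dots,kv_e}c_ux^u\Big)\Big).
\]
Each $c_u$ in the exponential has valuation greater than $\psi_\sigma(u)$, so the series converges. The identity $\Gamma(t+1)=t\Gamma(t)$ shows that $\gamma_{y'}$ vanishes on the image of every $D_\xi$.

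The valuation of $\gamma_{y'}(x^y)$ is at least $-\psi_\sigma(y)$, with equality exactly when $y\in y'+\sum\Z kv_l$. Distinct points of $\bigcup_p\cY_{\sigma,p}$ are not congruent, and $\psi>\psi_\sigma$ on the cubes of the other simplices. Hence the matrix $\big(\varepsilon^{\psi(y)}\gamma_{y'}(x^y)\big)_{y,y'\in\cY}$ is diagonal and invertible at $\varepsilon=0$. Some $\gamma_{y'}(P)$ is therefore non-zero, which proves the second claim.

The last assertion of the lemma follows from Remark~\ref{rem:alg}.
\end{proof}

\subsection{Deformations along a face}\label{sec:deformations}

Let $M\subset\Z^n$ be the lattice of vectors parallel to $\rho$. Put $\Sigma=\Z^n/M$ and
\[
\Sigma_+=\{s\in\Sigma:\ell_\tau(s)\ge0\text{ for all }\tau\supseteq\rho\}.
\]
This is the set of lattice points of a pointed cone of dimension $n-e$, independent of $k$. Let $s_0$ be the primitive generator of an extremal ray. Choose a linear form $\lambda:\Sigma\to\Z$, positive on $\Sigma_+\setminus\{0\}$, with $\lambda(s_0)=1$. One obtains it from any form with $\lambda(s_0)=1$ by adding a large multiple of a form supporting the ray.

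Define the \emph{excess} of an exponent $u$ of $f$, and the \emph{depth} of an exponent $g$ of a differential form, as the classes
\[
\ex(u)=[u-kv]\in\Sigma,\qquad \dep(g)=[y_0-g]\in\Sigma,
\]
where $v$ is a vertex of $\rho$ and $y_0\in\Lambda$ has degree $\alpha$. Then $\rho$ is visible from $(g+u_1+\dots+u_p,p)$ if and only if $\dep(g)-\sum\ex(u_l)\in\Sigma_+$.

Fix a point $w$ in the relative interior $\rho^\circ$. There is a compact set $W_0\subset\rho^\circ$, independent of $k$, such that every point of $\cD$ has the form
\begin{equation}\label{eq:reach}
y=\alpha kw+pkw',\qquad w'\in W_0,\quad p\in\{1,\dots,q\}.
\end{equation}
This follows from $\alpha\le2$ and the inequalities defining $\cD$. After enlarging $W_0$, the same holds for the points of all cubes, provided $\alpha$ is below a fixed positive constant.

For each $\sigma$ put $w_\sigma=v_0+\sum_l\delta_l(v_l-v_0)\in\rho^\circ$. Fix a compact neighborhood $W\subset\rho^\circ$ of $W_0$ and the $w_\sigma$. Choose a finite list $w^1,\dots,w^r\in W$ containing the $w_\sigma$, and so dense that for all $w'\in W_0$ and $p\le q$ we have $pw'-(p-1)w^a\in W$ for some $a$.

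A lattice point $u$ is \emph{admissible} if $\ex(u)\in\Sigma_+$ and $u$ is within distance $k^{1-1/(2n)}$ of $kW$. Admissible points belong to $\cA$. There is a constant $\epsilon_0>0$ such that they satisfy
\begin{equation}\label{eq:gap}
\ell_\tau(u)\ge1+\epsilon_0\quad\text{for all }\tau\not\supseteq\rho .
\end{equation}
For each $a$, fix an admissible point $z_a=kw^a+O(1)$ of excess $q^{a-1}s_0$.

Let $b$ be a fixed constant multiple of $k^{e/n}$, so that $b=o(k^{1-1/(2n)})$. For $s\in\Sigma_+$, the \emph{layer} $s$ is the set of lattice points $g$ with $\dep(g)=s$ and $|g-\alpha kw|\le b$. Let $h=(h_u)$ be variables indexed by the admissible points of non-zero excess. For $s\ne0$ and a polynomial $R$ supported on the layer $s$, put
\[
\Psi_h(R)=R\sum_{p\ge1}\frac{(-1)^p}{p!}\sum_{\ex(u_1)+\dots+\ex(u_p)=s}h_{u_1}\cdots h_{u_p}\,x^{u_1+\dots+u_p}\ \in\C[\Lambda^\circ].
\]
These finite sums will be the leading terms of the periods under the deformation $c\mapsto c+h$. We now specialize $h$ so that they become products of the kind considered in Lemma~\ref{lem:products}.

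Divide the integers greater than $q^r$ into consecutive intervals of length $\lceil\sqrt b\,\rceil$. Give each interval an index $a\in\{1,\dots,r\}$ and a shift $m_0\in\Z/q^a\Z$. If $\lambda(s)$ lies in that interval, the \emph{digit} of $s$ is
\[
\lfloor(\lambda(s)-m_0)/q^{a-1}\rfloor\bmod q\ \in\{0,\dots,q-1\}.
\]
Call $s$ \emph{regular} if, in addition, $\lambda(s)$ is at distance more than $2q^{2r}$ from the ends of its interval and $s-q^rs_0\in\Sigma_+$.

For each $s'$ of digit $0$, choose a polynomial $h_{s'}$ supported on admissible points of excess $s'$. Define $h(\varepsilon)$ by
\[
\sum_uh_u(\varepsilon)x^u=\sum_{a=1}^r\varepsilon^{q^{r-a}}x^{z_a}+\varepsilon^{q^r}\sum_{s'}h_{s'} .
\]

\begin{lemma}\label{lem:digits}
Let $s$ be regular, with index $a$ and digit $p-1$, and let $R$ be supported on the layer $s$. After multiplication by a non-zero constant and a power of $\varepsilon$, the polynomial $\Psi_{h(\varepsilon)}(R)$ tends, as $\varepsilon\to0$, to
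\begin{equation}\label{eq:limit}
R\,x^{(p-1)z_a}\,h_{s'},\qquad s'=s-(p-1)q^{a-1}s_0 .
\end{equation}
\end{lemma}

\begin{proof}
The term \eqref{eq:limit} has order $q^r+(p-1)q^{r-a}<2q^r$ in $\varepsilon$. Consider any term of at most this order. It has at most one factor $h_{s''}$, and its factors $x^{z_{a'}}$ contribute less than $2q^{2r}$ to $\lambda(s)$. By regularity, there is exactly one factor $h_{s''}$, and $\lambda(s'')$ lies in the same interval as $\lambda(s)$.

A factor $x^{z_{a'}}$ with $a'<a$ would make the order too large. The factors with $a'>a$ do not change the digit. Since $s''$ has digit $0$, the number of factors $x^{z_a}$ is congruent to $p-1$ modulo $q$. The bound on the order then forces this number to be $p-1$, and excludes all other factors.
\end{proof}

For a fixed digit, different layers $s$ use different polynomials $h_{s'}$.

We will assign \emph{labels} to the intervals independently at random. Each label determines an index $a$, and the shift is then chosen uniformly.

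\begin{lemma}\label{lem:random}
Give each layer a weight between $0$ and its cardinality, and let $m$ be the total weight. Fix a digit and a label of probability $\varpi$. With probability tending to $1$, the regular layers with this label and digit have total weight $\varpi m/q+o(k^e)$.
\end{lemma}

\begin{proof}
The layers that are not regular contain $O(b^{n-1/2})$ points in all, and so do the layers of any one interval. The weight in question therefore has mean $\varpi m/q+O(b^{n-1/2})$ and variance $O(b^{2n-1/2})$. Apply Chebyshev's inequality, noting that $b^n=O(k^e)$.
\end{proof}

Call $g\in\Z^n_{>0}$ \emph{local} if the facets with $\ell_\tau(g)\le\alpha$ are exactly those containing $\rho$. A \emph{covering label} is a pair $(a,p)$ with $1\le a\le r$ and $1\le p\le q$.

\begin{lemma}\label{lem:cover}
Suppose that each covering label has a fixed positive probability. Let $b'\le\min(b,\alpha k)$ be at least a fixed positive multiple of $b$. There is a constant $\epsilon_1>0$, depending only on $\Delta$ and these probabilities, such that the following holds with probability tending to $1$.

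Let $Z\subset\Lambda$ consist of points of the form \eqref{eq:reach}, and suppose that it can be covered by $\epsilon_1b'^{\,n-e}$ balls of radius $b'$. Then the $h_{s'}$ in the intervals with covering labels can be chosen so that every $x^y$, $y\in Z$, is of the form \eqref{eq:limit} with $R=x^g$ and $g$ local.
\end{lemma}

\begin{proof}
Fix a basis of $M$. All points within a small fixed multiple of $\alpha k$ of $\alpha kw$ have positive coordinates, and satisfy $\ell_\tau>\alpha$ for $\tau\not\supseteq\rho$. Hence, for a constant $\epsilon>0$, each layer with $|s|\le\epsilon b'$ contains a box of side $\epsilon b'$ made of local points.

Apply Lemma~\ref{lem:random} with the sizes of these boxes as weights. For each $(a,p)$, the number of such regular layers with label $(a,p)$ and digit $p-1$ is at least a positive constant times $b'^{\,n-e}$.

Cover $Z$ by $O(\epsilon_1b'^{\,n-e})$ boxes of the same size. Each of them contains a point \eqref{eq:reach}; choose $a$ with $pw'-(p-1)w^a\in W$. For small $\epsilon_1$, we can assign to each box its own layer of label $(a,p)$ and digit $p-1$. Take $h_{s'}=x^u$, where $u+(p-1)z_a$ translates the box of local points onto the given box. Then $u=k(pw'-(p-1)w^a)+O(b)$, so $u$ is admissible.
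\end{proof}

\subsection{Large exponents}\label{sec:large}

We first relate $\Psi_h$ to the periods. Call a pair $(g,j')$ \emph{adapted} to the face quotient $Q$ if:
\begin{enumerate}
\item $|g-\alpha kw|\le b$, and $\ell_\tau(g)+\epsilon_0>\alpha$ for all $\tau\not\supseteq\rho$;
\item $N^{j'}H_{\rho'}\subseteq U$ for every $\rho'\supsetneq\rho$ visible from $g$;
\item $j'\ge j$ if $\rho$ is visible from $g$.
\end{enumerate}
It is \emph{principal} if, moreover, $j'=j$ and $\rho$ is visible from $g$.

Put $\Phi(g,j')=N^{j'}\langle g,0\rangle\bmod U$. Let $(g,j')$ be adapted and let $u_1,\dots,u_p$ be admissible, with $p\ge1$. By \eqref{eq:gap}, every face visible from $(g+\sum u_l,p)$ contains $\rho$. It is also visible from $g$. So \eqref{eq:nabla} and Lemma~\ref{lem:faces}(3) show that the following derivative lies in $Q$, and that
\begin{equation}\label{eq:taylor}
(-1)^p\nabla_{u_1}\cdots\nabla_{u_p}\Phi(g,j')=
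\begin{cases}
0&\text{if $(g,j')$ is not principal},\\
0&\text{if }\dep(g)-\sum\ex(u_l)\notin\Sigma_+,\\
\bar v(x^{g+\sum u_l})&\text{if it is principal and }\dep(g)=\sum\ex(u_l).
\end{cases}
\end{equation}

Fix a very general $c$, and trivialize the flat bundles near it. Let $\Phi_h$ be the value of $\Phi$ at $c+h$. By \eqref{eq:taylor} it is polynomial in $h$ on adapted pairs, so it extends to all $h$. By Lemma~\ref{lem:faces}(1), the map $\bar v$ does not depend on $h$.

Choose a real linear form $\lambda'$ that is injective on $\Sigma$ and positive on $\Sigma_+\setminus\{0\}$. Let $\kappa$ be a combination of adapted pairs involving some principal pair. Among its principal pairs, keep those whose depth $s$ maximizes $\lambda'$. They form the \emph{leading part} $R=\sum\kappa_{g,j}x^g$ of $\kappa$. If $s\ne0$, Taylor's formula and \eqref{eq:taylor} give
\begin{equation}\label{eq:leading}
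\lim_{T\to\infty}T^{-\lambda'(s)}\,\Phi_{(T^{\lambda'(\ex u)}h_u)_u}(\kappa)=\bar v(\Psi_h(R)).
\end{equation}

\begin{proposition}\label{prop:large}
There is a constant $C$ with the following property. Let $Q$ be a face quotient with $e=0$ or $\alpha k\ge Ck^{e/n}$. Then, for very general $c$, the space $Q$ lies in the span of the $N^j\langle g,0\rangle\bmod U$.
\end{proposition}

\begin{proof}
If $\rho$ is a vertex $v$, the relations $D_\xi x^y$ show that $Q$ is spanned by $\bar v(x^{g})$, where $g=\alpha kv\in\Lambda^\circ$. This vector is $N^j\langle g,0\rangle$.

Let $e\ge1$. Take $b=b'=Ck^{e/n}$, and use only covering labels, with equal probabilities. The set $\cD$ can be covered by $O((k/b)^e)=O(C^{-n}b^{n-e})$ balls of radius $b$, with an implied constant independent of $C$. For large $C$, Lemma~\ref{lem:cover} thus applies to $Z=\cD$.

The pairs $(g,j)$ with $g$ local and $|g-\alpha kw|\le b$ are principal, and $\Phi_h$ maps them to $Q$. By \eqref{eq:leading} and Lemmas~\ref{lem:digits} and~\ref{lem:span}, limits of multiples of their images span $Q$. Hence their images span $Q$ for general $h$. By Remark~\ref{rem:alg}, they do so at $c$.
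\end{proof}

\subsection{Generic \texorpdfstring{$b$}{b}-exponents}\label{sec:generic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\alpha\le2$, $i\ge0$ and a very general $c$. Let $U$ be the largest face subspace contained in $N^iS_\alpha$.

Suppose that $\alpha\ge Ck^{-1/n}$. If $U\ne N^iE_\alpha$, a maximal face with $N^iH_\rho\not\subseteq U$ gives a face quotient that contradicts Proposition~\ref{prop:large}. This proves the last assertion of the theorem.

For arbitrary $\alpha$, call $(g,j)$ \emph{active} if $j\ge i$ and $N^jH(g)\not\subseteq U$. By Proposition~\ref{prop:upper}, it suffices to show that the vectors $\Phi(g,j)$ of the active pairs are linearly independent. Suppose that $\kappa\ne0$ is a relation among them.

\smallskip
\emph{Step 1: choice of a face.} Apply a power of $N$ to $\kappa$ and drop the inactive terms. In this way we may assume that $N^{j+1}H(g)\subseteq U$ for all $(g,j)$ occurring in $\kappa$. Choose $\rho$ of maximal dimension such that, for some $(g,j)$ occurring in $\kappa$, the face $\rho$ is visible from $g$ and $N^jH_\rho\not\subseteq U$. Then $(\rho,j,U)$ defines a face quotient $Q$.

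By Proposition~\ref{prop:large} and the choice of $U$, we have $e\ge1$ and $\alpha k<Ck^{e/n}$. In particular $\alpha=o(1)$. Choose $b$, a constant multiple of $k^{e/n}$ with $b\ge\alpha k$, so that all $g$ with $\varphi(g)\le\alpha$ lie within distance $b$ of $\alpha kw$.

Let $A$ be the vector space with basis the adapted pairs $(g,j')$ such that $\varphi(g)\le\alpha$ and $i\le j'<n$. Write $A=A_0\oplus A_1$, where $A_1$ is spanned by the principal pairs and $A_0$ by the others. By our choices, $\kappa\in A\setminus A_0$. Put
\[
A'=\{\kappa'\in A:\Phi(\kappa')\in Q\},\qquad V=\Phi(A').
\]
Then $V\ne Q$, by the maximality of $U$. By \eqref{eq:taylor}, the space $A'$ does not change when $c$ is replaced by $c+h$.

\smallskip
\emph{Step 2: an upper bound.} Let $Y_s$ be the space formed by $0$ and the leading parts of depth $s$ of elements of $A'$. Then $m:=\sum_s\dim Y_s$ equals $\dim A'/(A'\cap A_0)$. Each local $g$ gives an element $(g,j)\in A'$, so $x^g\in Y_{\dep(g)}$.

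The space $\Phi(A_0)$ meets $\bar v(\C[\cY])$ only in $0$. Otherwise, Remark~\ref{rem:alg} would give a non-zero $P\in\C[c]\otimes\C[\cY]$ such that $\bar v(P)$ is identically a $\C[c]$-combination of the $\Phi(g,j')$ with $(g,j')\in A_0$. For an admissible $u\in k\rho$, a power of $\nabla_u$ would then kill $\bar v(P)$, by \eqref{eq:taylor}. This contradicts Lemma~\ref{lem:indep}.

By Lemma~\ref{lem:span}, the space $\bar v(\C[\cY])$ has codimension $o(k^e)$ in $Q$. Hence
\begin{equation}\label{eq:dimV}
\dim V\le m+o(k^e).
\end{equation}

\smallskip
\emph{Step 3: first derivatives.} For $R\ne0$ supported on a layer $s$, let $L(R)$ be the span of the products $Rx^{y-g}$, with $y\in\bigcup_\sigma\cY_{\sigma,0}$ and $g$ in that layer. The exponents $y-g$ are admissible of excess $s$. The space $L(R)$ is supported on $\bigcup_\sigma K_{\sigma,0}$. Taking for $g$ the lexicographically smallest exponent of $R$, we see that it projects onto $\C[\bigcup_\sigma\cY_{\sigma,0}]$.

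The map $\Phi|_A$ has constant rank near $c$. So, for small $h$, we have $\dim\Phi_h(A')=\dim V$, and $\ker\Phi_h$ contains an element with a leading part $R\ne0$. By \eqref{eq:tangent} and \eqref{eq:taylor}, $\bar v(L(R))\subseteq\Phi_h(A')$. Thus every tuple $(q_\nu)$ of vectors in $\Phi_h(A')$ has the following property:
\begin{equation}\label{eq:closed}
\dim\Big(\sum_\nu\C q_\nu+\bar v(L(R))\Big)\le\dim V\quad\text{for some $R\ne0$ supported on a layer.}
\end{equation}

Since $R$ ranges over finitely many projective spaces, \eqref{eq:closed} is a Zariski closed condition on the tuple. It therefore holds for all $h$. It is also invariant under rescaling the vectors. By \eqref{eq:leading} and Lemma~\ref{lem:digits}, it holds for the images under $\bar v$ of the polynomials
\begin{equation}\label{eq:family}
R'\,x^{(p-1)z_a}h_{s'},\qquad R'\in Y_s,\quad s\text{ regular},
\end{equation}
for every choice of indices, shifts and polynomials $h_{s'}$. We now make a choice for which it fails.

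\smallskip
\emph{Step 4: filling the other cubes.} Let $\eta=1/(8J)$. Give the covering labels equal probabilities with sum $\eta$. For each maximal simplex $\sigma$, introduce a further label $\sigma$, with probability $(1-\eta)\vol(\sigma)/\vol(\rho)$ and with an index $a$ such that $w^a=w_\sigma$.

By Lemma~\ref{lem:random}, with probability tending to $1$, for all $\sigma$ and $1\le p\le J-1$ the spaces $Y_s$ with $s$ regular of label $\sigma$ and digit $p-1$ have total dimension
\[
m_{\sigma,p}=\frac{(1-\eta)\,m}{J-1}\cdot\frac{\vol(\sigma)}{\vol(\rho)}+o(k^e).
\]

In an interval with label $\sigma$, let $h_{s'}$ be general with support the set of points
\[
y-g-(p-1)z_a,\qquad 1\le p\le J-1,\quad y\in\cY_{\sigma,p},\quad g\text{ in the layer }s'+(p-1)q^{a-1}s_0 .
\]
These points are within $O(b)$ of $K_{\sigma,1}$, so they are admissible. Adding $kw_\sigma$ raises the degree by $1$ and translates $(t_1,\dots,t_e)$ by $\delta$. Since $b/k=o(k^{-1/(2n)})$, the polynomials \eqref{eq:family} of label $\sigma$ and digit $p-1$ are therefore supported on $K_{\sigma,p}$. By Lemma~\ref{lem:products}, their projections span a subspace of $\C[\cY_{\sigma,p}]$ of dimension
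\[
\min(m_{\sigma,p},\#\cY_{\sigma,p}).
\]
A general choice achieves this for all $\sigma$ and $p$ at once.

\smallskip
\emph{Step 5: the contradiction.} Put $D=\vol(\rho)k^e$. For any $R$ as in \eqref{eq:closed}, let $F(R)$ be the span of $L(R)$ and the polynomials of Step 4. It is supported on the union $K$ of the pairwise disjoint cubes.

Suppose first that $m<(1-\frac1{2J})D$. Then
\[
\dim F(R)\ge\frac DJ+\min\Big((1-\eta)m,\ D-\frac DJ\Big)-o(k^e)\ge m+\frac D{2J}-o(k^e).
\]
By Lemma~\ref{lem:indep}, the kernel of $\bar v$ on $\C[K]$ has dimension at most $\#(K\setminus\cY)=o(k^e)$. Together with \eqref{eq:dimV}, this gives $\dim\bar v(F(R))>\dim V$ for every $R$, contrary to \eqref{eq:closed}.

Suppose now that $m\ge(1-\frac1{2J})D$. Since $(1-\eta)(1-\frac1{2J})>1-\frac1J$, we have $m_{\sigma,p}\ge\#\cY_{\sigma,p}$ for all $\sigma$ and $p\ge1$. So $F(R)$ projects onto $\C[\cY]$.

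Also, $m=O((\alpha k)^n)$, so $b':=\alpha k$ is at least a fixed positive multiple of $b$. The set $Z=\cX\cup(K\setminus\cY)$ is thin, and can thus be covered by $o((k/b)^e)=o(b^{n-e})$ balls of radius $b'$. By Lemma~\ref{lem:cover}, we may arrange that the family \eqref{eq:family} also contains all $x^y$ with $y\in Z$. Its span, together with $L(R)$, then contains $\C[\cY\cup\cX]$ for every $R$. By Lemma~\ref{lem:span}, the image under $\bar v$ is $Q$. Since $V\ne Q$, this again contradicts \eqref{eq:closed}.

\smallskip
The formula thus holds at very general points. Only finitely many $\alpha\le2$ have $E_\alpha\neq0$, so by semicontinuity it holds for general $c$.
\end{proof}

In the corollaries, $k$ is large and $f$ is general with Newton polyhedron $k\Delta$. Let $d_\alpha=\min_Um_0(U)$ for $\alpha>0$, and $d_\alpha=0$ otherwise. By Proposition~\ref{prop:upper} and the proof above, there is a largest face subspace $U_\alpha$ attaining this minimum, and it is the largest one contained in $S_\alpha$.

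\begin{corollary}
The multiplicity of $\alpha$ as a $b$-exponent of $f$ is $d_\alpha-d_{\alpha-1}$, and every $b$-exponent is less than $1+Ck^{-1/n}$. Moreover,
\[
\tilde b_f(s)=\prod_{0<\alpha\le1}(s+\alpha)^{i_\alpha}(s+\alpha+1)^{i'_\alpha},
\]
where $i_\alpha$ is the least $i\ge0$ with $N^iH(g)=0$ for all $g$, and $i'_\alpha$ is the least $i\ge0$ with $N^iE_\alpha\subseteq U_\alpha$.
\end{corollary}

\begin{proof}
Use \eqref{eq:fiber}. For $\alpha\le1$, the multiplicities of $-\alpha$ and $-\alpha-1$ are the nilpotency indices of $N$ on $S_\alpha$ and on $S_{\alpha+1}/tS_\alpha\cong E_\alpha/S_\alpha$. By the theorem, $N^iS_\alpha=0$ if and only if $m_i(0)=0$. Finally, $N^iE_\alpha$ is a face subspace, so it lies in $S_\alpha$ if and only if it lies in $U_\alpha$.
\end{proof}

\begin{corollary}\label{cor:closed}
Let $\mathcal T$ be the set of facets $\tau$ with $\alpha\in\ell_\tau(\Z^n)$.
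\begin{enumerate}
\item If $\mathcal T=\{\tau\}$, then $d_\alpha=\min\big(\mu_\alpha,\ \#\{g\in\Z^n_{>0}:\ell_\tau(g)\le\alpha\}\big)$.
\item In general, uniformly for $\alpha\le2$,
\[
d_\alpha=\min_{T\subseteq\mathcal T}\Big(k^{n-1}\sum_{\tau\in T}\vol(\tau)+\#\bigcup_{\tau\in\mathcal T\setminus T}\{g\in\Z^n_{>0}:\ell_\tau(g)\le\alpha\}\Big)+o(k^{n-1}).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If $\varphi(y)\equiv\alpha\bmod\Z$, every facet containing $\rho(y)$ belongs to $\mathcal T$. In case (1), the only face subspaces are therefore $0$ and $H_\tau=E_\alpha$, and $H(g)$ is $E_\alpha$ or $0$ according as $\tau$ is visible from $g$ or not.

For (2), Lemma~\ref{lem:span} gives $\dim H_\tau\le\vol(\tau)k^{n-1}+o(k^{n-1})$ for facets, while $\dim H_\rho/H_{>\rho}=O(k^{n-2})$ for the other faces. Varchenko's formula for the zeta function \cite{Var76} gives $\mu_\alpha=k^{n-1}\sum_{\tau\in\mathcal T}\vol(\tau)+O(k^{n-2})$. Hence $\sum_{\tau\in T}H_\tau$ has dimension $k^{n-1}\sum_{\tau\in T}\vol(\tau)+o(k^{n-1})$ for every $T\subseteq\mathcal T$. Since $N$ kills each $H_\tau$, also $\dim NE_\alpha=o(k^{n-1})$.

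To bound $m_0(U)$ from below, take $T=\{\tau\in\mathcal T:H_\tau\subseteq U\}$. Conversely, given $T$, take for $U$ the sum of $NE_\alpha$ and of the $H_\rho$ with $\rho$ contained in no facet of $\mathcal T\setminus T$.
\end{proof}

Formula $(*)$ of the introduction follows from Corollary~\ref{cor:closed}(1). Although it is proved only for large $d$, it already gives the right roots for the deformations of $y^4-x^6$ computed in \cite{ACLM18}. There the weights are $(2,3)$, $d=12$ and $\mu_{5/12}=\mu_{7/12}=2$, while $A_5=1$ and $A_7=2$. Accordingly, $-17/12$ is a generic root and $-19/12$ is not.

\begin{thebibliography}{99}

\bibitem{ACLM17} E.~Artal Bartolo, Pi.~Cassou-Noguès, I.~Luengo and A.~Melle-Hernández, \emph{Yano's conjecture for two-Puiseux-pair irreducible plane curve singularities}, Publ. Res. Inst. Math. Sci. \textbf{53} (2017), 211--239.

\bibitem{ACLM18} E.~Artal Bartolo, Pi.~Cassou-Noguès, I.~Luengo and A.~Melle-Hernández, \emph{On the $b$-exponents of generic isolated plane curve singularities}, arXiv:1805.01166.

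\bibitem{Bla} G.~Blanco, \emph{Yano's conjecture}, arXiv:1908.05917.

\bibitem{BGMM} J.~Briançon, M.~Granger, Ph.~Maisonobe and M.~Miniconi, \emph{Algorithme de calcul du polynôme de Bernstein: cas non dégénéré}, Ann. Inst. Fourier \textbf{39} (1989), 553--610.

\bibitem{CN87} Pi.~Cassou-Noguès, \emph{Étude du comportement du polynôme de Bernstein lors d'une déformation à $\mu$ constant de $X^a+Y^b$ avec $(a,b)=1$}, Compositio Math. \textbf{63} (1987), 291--313.

\bibitem{CN88} Pi.~Cassou-Noguès, \emph{Polynôme de Bernstein générique}, Abh. Math. Sem. Univ. Hamburg \textbf{58} (1988), 103--123.

\bibitem{Fla} H.~Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. \textbf{84} (1990), 255--271.

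\bibitem{GZK} I.~M. Gelfand, A.~V. Zelevinsky and M.~M. Kapranov, \emph{Hypergeometric functions and toral manifolds}, Funct. Anal. Appl. \textbf{23} (1989), 94--106.

\bibitem{Her} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Math. 151, Cambridge Univ. Press, 2002.

\bibitem{Kou} A.~G. Kouchnirenko, \emph{Polyèdres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem{Mal} B.~Malgrange, \emph{Le polynôme de Bernstein d'une singularité isolée}, Lecture Notes in Math. 459, Springer, 1975, 98--119.

\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem{Sai88} M.~Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. \textbf{281} (1988), 411--417.

\bibitem{Sai22} M.~Saito, \emph{Bernstein--Sato polynomials of semi-weighted-homogeneous polynomials of nearly Brieskorn--Pham type}, arXiv:2210.01028.

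\bibitem{Var76} A.~N. Varchenko, \emph{Zeta-function of monodromy and Newton's diagram}, Invent. Math. \textbf{37} (1976), 253--262.

\bibitem{Var80} A.~N. Varchenko, \emph{Gauss--Manin connection of isolated singular point and Bernstein polynomial}, Bull. Sci. Math. \textbf{104} (1980), 205--223.

\bibitem{VK} A.~N. Varchenko and A.~G. Khovanskii, \emph{Asymptotics of integrals over vanishing cycles and the Newton polyhedron}, Soviet Math. Dokl. \textbf{32} (1985), 122--127.

\bibitem{Yano} T.~Yano, \emph{Exponents of singularities of plane irreducible curves}, Sci. Rep. Saitama Univ. Ser. A \textbf{10} (1982), 21--28.

\end{thebibliography}

\end{document}
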